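\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\N}{\mathbb N}

\begin{document}

\title[The weak Banach-Saks property for optimal domains]
{An elementary proof of the weak Banach-Saks property for optimal domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof, under fewer hypotheses, of the theorem of Curbera and Ricker
that the optimal domain of a positive operator inherits the subsequence splitting
property and the weak Banach-Saks property from the target space.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section*{Introduction}

Curbera and Ricker showed in \cite{CR} that two classical properties of
$L^p([0,1])$, $1\le p<\infty$, hold for a large class of Banach function spaces
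(B.f.s.). One is the \textit{weak Banach-Saks property}, \cite{BS}, \cite{Sz}:
from each weakly null sequence one can extract a subsequence with norm null
arithmetic means. The other is the \textit{subsequence splitting property},
\cite{KP}, \cite{W}: from each bounded sequence one can extract a subsequence
which is the sum of a disjoint sequence and a sequence with uniformly absolutely
continuous norm. Their model was the Ces\`aro space $Ces_p[0,1]$, for which both
properties are due to Astashkin and Maligranda, \cite{AM1}.

The spaces in question are optimal domains. For a finite measure space
$(\Omega,\Sigma,\mu)$, a B.f.s.\ $X$ and a positive linear operator
$T\colon L^\infty(\mu)\to X$, the \textit{optimal domain} of $T$ is the B.f.s.
$$
[T,X]:=\big\{f\in L^0(\mu): T|f|\in X\big\},\qquad
\|f\|_{[T,X]}:=\big\|T|f|\big\|_X .
$$
The Ces\`aro operator with $X=L^p([0,1])$ gives $Ces_p[0,1]$.

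Our purpose is to prove the following result by elementary means. It is
\cite[Theorem 1]{CR} with two hypotheses deleted: there $\mu$ is also required
to be separable, and $X^*$ to have the subsequence splitting property.

\begin{thm}\label{main}
Let $\mu$ be a finite measure and $T\colon L^\infty(\mu)\to X$ a positive linear
operator into a B.f.s.\ $X$. If $X$ has the subsequence splitting property and
the weak Banach-Saks property, then so does the B.f.s.\ $[T,X]$.
\end{thm}

For the operator $T_Kf(x):=\int_0^1K(x,y)f(y)\,dy$ given by a measurable kernel
$K\ge0$ on $[0,1]^2$, this yields the following.

\begin{cor}\label{kernel}
Let $X$ be a rearrangement invariant space on $[0,1]$ which has the weak
Banach-Saks property and contains no copy of $c_0$. If $T_K\chi_{[0,1]}\in X$,
then $[T_K,X]$ has the subsequence splitting property and the weak Banach-Saks
property.
\end{cor}

Let us compare the methods. In \cite{CR}, $[T,X]$ is viewed as the $L^1$-space of
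a vector measure. The splitting property comes from an ultrapower of that measure,
the characterization and duality theorems of Weis, and a theorem of Lewis on scalar
integrability. A weakly null sequence is then split, and its two parts are treated
separately. This takes Koml\'os' theorem, a uniform version of the weak Banach-Saks
property of $X$, a diagonal argument over a dense sequence in $\Sigma$, and a
convergence theorem for vector integrals. We use none of these tools. Their place
is taken by the pointwise inequalities
$$
T\big(|f|\chi_{\{|f|\le n\}}\big)\le\min\big\{T|f|,\,nT\chi_\Omega\big\},
\qquad
T\Big|\frac1n\sum_{k=1}^nf_k\Big|\le\frac1n\sum_{k=1}^nT|f_k| .
$$
Combined with Vitali's convergence argument in $X$ (Lemma \ref{vitali}), the first
gives the splitting property (Theorem \ref{ssp}) and the second gives the weak
Banach-Saks property (Theorem \ref{wbs}). The two proofs are independent, and
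nothing is split in the second one. Only textbook facts are quoted in them.
Non-positive vector measures, which are allowed in \cite[Theorem 4]{CR} but are
not needed for Theorem \ref{main}, are not considered.

Several ingredients are borrowed. Truncating at slowly increasing heights and then
disjointifying is the usual proof of the Kadec-Pe\l czy\'nski lemma in $L^1$.
The use of equi-integrability to improve the convergence of arithmetic means is
familiar from \cite{DSS}, \cite{FR}, \cite{FT}; see also
\cite[Proposition 2.10]{CG}. Step 1 in the proof of Theorem \ref{wbs} is a version
of Abramovich's theorem on solid hulls of weakly compact sets,
\cite[Theorem 4.39]{AB}. Step 2 is in the spirit of the Banach-Saks theory of
Bochner spaces, \cite{C}, \cite{L}, from which Astashkin and Maligranda deduced a
short proof of the weak Banach-Saks property of $Ces_p$, \cite{AM2}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

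\section{Preliminaries}\label{prelim}

By a B.f.s.\ over a finite measure $\rho$ we mean an order ideal $Z$ of
$L^0(\rho)$ with a complete lattice norm. A set $H\subseteq Z$ has
\textit{uniformly absolutely continuous} (a.c.)\ \textit{norm} if
$\sup_{z\in H}\|z\chi_A\|_Z\to0$ as $\rho(A)\to0$. The space $Z$ has
\textit{a.c.\ norm} if this holds for all singletons or, equivalently, if all
increasing, order bounded sequences in $Z$ converge. Such a space has the
\textit{subsequence splitting property} if each bounded sequence has a subsequence
$\{z_n\}$ for which there are pairwise disjoint sets $B_n$ such that
$\{z_n\chi_{B_n^c}\}$ has uniformly a.c.\ norm.

We need three standard facts about a B.f.s.\ $Z$ with a.c.\ norm and
$L^\infty(\rho)\subseteq Z\subseteq L^1(\rho)$. The first is immediate from the
definitions.
\begin{itemize}
\item[(F1)] A sequence $\{z_n\}$ has uniformly a.c.\ norm if and only if
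$\|z_n\chi_{A_n}\|_Z\to0$ whenever $\rho(A_n)\to0$. Convergent sequences have this
property, and it passes to sums and to sequences of smaller modulus.
\item[(F2)] A bounded set with uniformly a.c.\ norm is relatively weakly compact,
\cite[\S3.6]{MN}.
\item[(F3)] Each element of $Z^*$ has the form $z\mapsto\int zw\,d\rho$ for a
measurable function $w$, \cite[\S1.b]{LT}. If $\{z_n\}$ is weakly Cauchy in $Z$,
then $\{z_nw\}$ is weakly Cauchy in $L^1(\rho)$ and hence uniformly integrable,
\cite[\S5.2]{AK}.
\end{itemize}

From now on $X$ has a.c.\ norm, as it does in Theorem \ref{main}, and $E:=[T,X]$.
As usual, $Tf:=\sup_kT(\min\{f,k\})$ for unbounded $f\ge0$, and a maximal set $A$
with $T\chi_A=0$ is discarded from $\Omega$. All that we use about $E$ is that it
is a B.f.s.\ containing $L^\infty(\mu)$, that $T\colon E\to X$ is positive and
linear, and that
\begin{equation}\label{norm}
\|f\|_E=\big\|T|f|\big\|_X,\qquad f\in E.
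\end{equation}
That $E$ is a B.f.s.\ belongs to the setting of Theorem \ref{main}, here as in
\cite{CR}. It holds whenever $T$ preserves increasing limits, since completeness
then follows from $T(\sum|f_n|)=\sum T|f_n|$. The same properties hold when
$E=L^1(m)$ for a positive $X$-valued vector measure $m$ and $Tf=\int f\,dm$, so
our proofs also cover \cite[Theorem 6]{CR}.

\textit{The space $E$ has a.c.\ norm.} Indeed, if $\{f_n\}$ is increasing and order
bounded in $E$, then so is $\{Tf_n\}$ in $X$. By \eqref{norm},
$\|f_n-f_k\|_E=\|Tf_n-Tf_k\|_X\to0$ as $n,k\to\infty$.

We may assume that $X$ is a B.f.s.\ over a finite measure space $(S,\nu)$ with
$L^\infty(\nu)\subseteq X\subseteq L^1(\nu)$. To see this, replace $X$ by the band
generated by $T\chi_\Omega$, which contains $T(E)$ because $L^\infty(\mu)$ is dense
in $E$. This band is an order continuous Banach lattice with a weak unit, so it is
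order isometric to a B.f.s.\ of the required kind, \cite[Theorem 1.b.14]{LT}. Our
hypotheses pass to bands and are invariant under order isometries. For the
splitting property this is because the bounded sets with uniformly a.c.\ norm are
just the almost order bounded sets (which is also how the term is understood if
$X$ is given over an infinite measure).

Now put $\eta(A):=\int_ST\chi_A\,d\nu$ for $A\in\Sigma$. Since $E$ has a.c.\ norm,
$\eta$ is a finite measure. It has the same null sets as $\mu$, so we may regard
$E$ as a B.f.s.\ over $\eta$. Approximating $|f|$ from below by simple functions
gives
\begin{equation}\label{eta}
\|f\|_1:=\int_\Omega|f|\,d\eta=\int_ST|f|\,d\nu,\qquad f\in E.
\end{equation}
In particular, $E\subseteq L^1(\eta)$ continuously.

\begin{lem}\label{vitali}
Let $\{f_n\}\subseteq E$. If $\|f_n\|_1\to0$ and $\{T|f_n|\}$ has uniformly a.c.\
norm in $X$, then $\|f_n\|_E\to0$.
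\end{lem}

\begin{proof}
Let $\varepsilon>0$ and $B_n:=\{T|f_n|>\varepsilon\}$. By \eqref{eta},
$\nu(B_n)\le\|f_n\|_1/\varepsilon\to0$. Hence the last term in
$$
\|f_n\|_E=\big\|T|f_n|\big\|_X\le\varepsilon\|\chi_S\|_X+\big\|\chi_{B_n}T|f_n|\big\|_X
$$
tends to zero.
\end{proof}

Truncations will be denoted by $f^{[k]}:=f\chi_{\{|f|\le k\}}$, $k\in\N$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The subsequence splitting property for $[T,X]$}

\begin{thm}\label{ssp}
If $X$ has the subsequence splitting property, then so does $E=[T,X]$.
\end{thm}

\begin{proof}
Let $\{f_n\}$ be bounded in $E$, and hence in $L^1(\eta)$.

\medskip

\textit{Step 1.} Passing to a subsequence, we find pairwise disjoint sets
$B_n\subseteq S$ such that the functions $u_n:=\chi_{B_n^c}T|f_n|$ have uniformly
a.c.\ norm in $X$. We may also assume that $a_k:=\lim_n\|f_n^{[k]}\|_1$ exists for
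each $k$. The numbers $a_k$ increase to a finite limit $a$.

Since $\nu(B_j)\to0$, for each fixed $n$ all large $j$ satisfy
$\|\chi_{B_j}T\chi_\Omega\|_X\le1/n^2$ and $\|f_j^{[n]}\|_1\le a+1/n$. So, after
passing to a further subsequence and relabelling,
\begin{equation}\label{choice}
\|n\chi_{B_n}T\chi_\Omega\|_X\le\frac1n,\qquad
\|f_n^{[n]}\|_1\le a+\frac1n,\qquad n\in\N.
\end{equation}

\medskip

\textit{Step 2.} We claim that the functions $g_n:=f_n^{[n]}$ have uniformly a.c.\
norm in $E$. By positivity,
$$
T|g_n|\le\min\big\{T|f_n|,\,nT\chi_\Omega\big\}\le u_n+n\chi_{B_n}T\chi_\Omega ,
$$
so $\{T|g_n|\}$ has uniformly a.c.\ norm in $X$, by \eqref{choice} and (F1).
Let $\eta(A_n)\to0$. For $n\ge k$ we have
$$
\|g_n\chi_{A_n}\|_1\le k\,\eta(A_n)+\|f_n^{[n]}\|_1-\|f_n^{[k]}\|_1 .
$$
By \eqref{choice}, $\limsup_n\|g_n\chi_{A_n}\|_1\le a-a_k$ for every $k$, that is,
$\|g_n\chi_{A_n}\|_1\to0$. Lemma \ref{vitali} gives $\|g_n\chi_{A_n}\|_E\to0$, and
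the claim follows from (F1).

\medskip

\textit{Step 3.} The function $f_n-g_n$ is supported on $C_n:=\{|f_n|>n\}$, and
$\eta(C_n)\le\|f_n\|_1/n\to0$. As $E$ has a.c.\ norm, we can choose
$n_1<n_2<\cdots$ with $\|f_{n_i}\chi_{C_{n_j}}\|_E\le2^{-j}$ whenever $i<j$. The
sets $D_i:=C_{n_i}\setminus\bigcup_{j>i}C_{n_j}$ are pairwise disjoint, and
$$
\|f_{n_i}\chi_{D_i^c}-g_{n_i}\|_E\le\sum_{j>i}\|f_{n_i}\chi_{C_{n_j}}\|_E\le2^{-i}.
$$
By Step 2 and (F1), $\{f_{n_i}\chi_{D_i^c}\}$ has uniformly a.c.\ norm in $E$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The weak Banach-Saks property for $[T,X]$}

The next lemma is Szlenk's theorem, \cite{Sz}. To keep the argument
self-contained we recall how it reduces, by truncation, to almost orthogonality
in $L^2$.

\begin{lem}\label{szlenk}
Each weakly null sequence $\{f_n\}$ in $L^1(\eta)$ has a subsequence all of whose
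subsequences have arithmetic means tending to zero in $L^1(\eta)$.
\end{lem}

\begin{proof}
By uniform integrability, $\varepsilon_k:=\sup_n\|f_n-f_n^{[k]}\|_1\to0$. Pass to
a subsequence such that, for each $k$, $\{f_n^{[k]}\}_n$ has a weak limit
$\varphi_k$ in $L^2(\eta)$. Then $f_n^{[k]}-f_n\to\varphi_k$ weakly in $L^1(\eta)$,
so $\|\varphi_k\|_1\le\varepsilon_k$. Thus $d_{n,k}:=f_n^{[k]}-\varphi_k$ satisfies
$\|f_n-d_{n,k}\|_1\le2\varepsilon_k$, and $\{d_{n,k}\}_n$ is weakly null in
$L^2(\eta)$.

Pass to a further subsequence such that
$|\langle d_{i,k},d_{n,k}\rangle|\le2^{-n}$ whenever $i,k<n$. For fixed $k$, the
inner products with $i\ne n$ are then absolutely summable and those with $i=n$ are
bounded. So there is $M_k$ with $\|\sum_{n\in I}d_{n,k}\|_2^2\le M_k|I|$ for all
finite, non-empty $I\subseteq\N$. Consequently,
$$
\Big\|\frac1{|I|}\sum_{n\in I}f_n\Big\|_1
\le2\varepsilon_k+\Big(\frac{\eta(\Omega)M_k}{|I|}\Big)^{1/2}.
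$$
Let $|I|\to\infty$ and then $k\to\infty$.
\end{proof}

\begin{thm}\label{wbs}
If $X$ is weakly sequentially complete and has the weak Banach-Saks property,
then $E=[T,X]$ has the weak Banach-Saks property.
\end{thm}

\begin{proof}
Let $\{f_n\}$ be weakly null in $E$, and hence in $L^1(\eta)$.

\medskip

\textit{Step 1.} The sequence $\{|f_n|\}$ is bounded and uniformly integrable, so
we may assume that it converges weakly in $L^1(\eta)$. Let $w\in E^*$. For each
$k$, the integrals $\int_{\{|w|\le k\}}|f_n|w\,d\eta$ converge as $n\to\infty$,
while (F3) gives
$$
\lim_{k\to\infty}\,\sup_n\int_{\{|w|>k\}}|f_nw|\,d\eta=0 .
$$
Hence $\{|f_n|\}$ is weakly Cauchy in $E$. Then $\{T|f_n|\}$ is weakly Cauchy in
$X$, and so it converges weakly to some $x\in X$.

\medskip

\textit{Step 2.} Pass first to the subsequence given by Lemma \ref{szlenk}. Then
apply the weak Banach-Saks property of $X$ to $\{T|f_n|-x\}$. For the resulting
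subsequence,
$$
F_n:=\frac1n\sum_{k=1}^nf_k\to0\ \text{ in }L^1(\eta),\qquad
y_n:=\frac1n\sum_{k=1}^nT|f_k|\to x\ \text{ in }X .
$$
Since $T|F_n|\le y_n$, the sequence $\{T|F_n|\}$ has uniformly a.c.\ norm in $X$,
by (F1). Lemma \ref{vitali} gives $\|F_n\|_E\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In view of Theorems \ref{ssp} and \ref{wbs}, we only have to check the known fact
that the splitting property makes $X$ weakly sequentially complete. Given a weakly
Cauchy sequence, take a subsequence $\{x_n\}$ and pairwise disjoint sets $B_n$ such
that $\{x_n\chi_{B_n^c}\}$ has uniformly a.c.\ norm. Since $\nu(B_n)\to0$, (F3)
shows that $x_n\chi_{B_n}\to0$ weakly. By (F2), $\{x_n\chi_{B_n^c}\}$ has a weakly
convergent subsequence. So the given weakly Cauchy sequence has one too, and
therefore converges weakly.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

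\section{Applications}

Let $\sigma\ne0$ be a positive, finite, regular Borel measure on a compact abelian
group $G$, not necessarily metrizable, and let $1\le p<\infty$. Theorem \ref{main},
with $X=L^p(G)$ and $Tf=\sigma*f$, shows that $\{f:\sigma*|f|\in L^p(G)\}$ has the
subsequence splitting property and the weak Banach-Saks property; compare
\cite[\S4]{CR}. Kernel operators are handled in the same way.

\begin{proof}[Proof of Corollary \ref{kernel}]
A rearrangement invariant space on $[0,1]$ without copies of $c_0$ has the
subsequence splitting property, \cite[2.6 Corollary]{W}. The operator $T_K$ is
positive and preserves increasing limits. It maps $L^\infty([0,1])$ into $X$ because
$|T_Kf|\le\|f\|_\infty T_K\chi_{[0,1]}$. So Theorem \ref{main} applies.
\end{proof}

Finally, weak sequential completeness cannot be weakened to a.c.\ norm in Theorem
\ref{wbs}. The space $X=c_0$ has a.c.\ norm and the weak Banach-Saks property.
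Give $\Omega=\N\times[0,1]$ a finite measure equivalent to the product of counting
measure and Lebesgue measure, and let $Tf:=\{j^{-1}\int_0^1f(j,t)\,dt\}_j$. Then
$[T,c_0]$ is isometric to $c_0(L^1([0,1]))$, which fails the weak Banach-Saks
property; cf.\ \cite{N}.

Here is a direct check. For each $j$, let $\{\xi_{j,n}\}_n$ be independent random
variables on $[0,1]$ which take each of the values $\pm j$ with probability
$1/(2j)$ and vanish otherwise. They are normalized and weakly null in $L^1$, so
$z_n:=(\xi_{1,n},\dots,\xi_{n,n},0,\dots)$ is weakly null in $c_0(L^1)$. Given
$n_1<\dots<n_{2N}$, put $j:=n_{N+1}>N$. The $j$-th coordinate of
$\sum_{k=1}^{2N}z_{n_k}$ is $\sum_{k=N+1}^{2N}\xi_{j,n_k}$. Integrating over the
set where exactly one term is non-zero shows that its norm is at least
$N(1-1/j)^{N-1}\ge N/e$. Hence no subsequence of $\{z_n\}$ has norm null
arithmetic means.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

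\end{document}
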